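# Derivative Corrections from the Boundary State to All Orders in the Field Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the derivative corrections to the Chern-Simons and DBI actions of a single D-brane to all orders in the field strength, for all RR forms, and at finite $\alpha'$. The field variable is the two-form that couples to $C^{(8)}$. In terms of it, the boundary-state action is shown to be finite, independent of the regulator, local and background independent. It is given by a finite recursion in explicit disk integrals. As an example we sum all derivative corrections to the $C^{(6)}$ coupling at order $F^3$. In the Seiberg-Witten limit the result equals the open Wilson line action of the noncommutative theory, to every order in $F$.

## Introduction

Mukhi showed in Ref. [1] that the $*_2$ product [2] can be obtained from the boundary state of ordinary open-string theory. He summed the derivative corrections to $\frac12\int C^{(6)}\wedge F\wedge F$ at order $F^2$, in the Seiberg-Witten limit [3]. The sum was $\frac12\int C^{(6)}\wedge\langle F\wedge F\rangle_{*_2}$, as predicted from noncommutativity in Ref. [4]. He closed by asking for the full corrections away from this limit.

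Part of the answer is known. Grange obtained the $*_n$ products and the quadratic DBI term in the same limit [5]. The quadratic RR couplings at finite $\alpha'$ were found in Refs. [6,7], and an integral for the coupling of $C^{(10-2n)}$ to exactly $n$ field strengths in Ref. [8]. In the other direction, Wyllard [9] kept all orders in $F$ at low derivative order, building on Refs. [10,11]. More recently, Jejjala [12] reconstructed the parity-even action to all orders, up to field redefinitions, by subtracting exchange diagrams from on-shell gluon amplitudes. That construction does not cover couplings to closed strings of nonzero momentum.

The obstacle to going further is that gauge-field vertices collide on the boundary, so that dropping self-contractions no longer leaves a finite answer. Wyllard observed that the corrections to the $C^{(8)}$ coupling can always be removed by a field redefinition. He used this to fix the field variable, and found that the divergences then cancel through four derivatives [9]. It has long been expected that divergences and changes of regulator amount to field redefinitions at every order [3,9,10], but we know of no proof.

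Here we solve the problem to all orders in Wyllard's variable, which we call $\mathcal F$. Let $Z$ be either the form that couples to the RR potentials or the DBI density. Let $Z_0(1,\dots,N)$ be the corresponding off-shell disk integral with $N$ gauge fields, Eq. (9) below, and let $\mathcal F_0$ be the two-form part of the RR integral. We will show the following.

(i) Expressed in terms of $\mathcal F$, the regulated $Z$ has a limit $\mathcal Z$ at every order in the field. The limit is the same for all regulators of the form (4).

(ii) The limit is given by
$$\mathcal Z(1,\dots,N)=Z_0(1,\dots,N)-\sum_{\substack{\{S_1,\dots,S_p\}\\ p<N}}\mathcal Z\big(\mathcal F_0(S_1),\dots,\mathcal F_0(S_p)\big),\tag{1}$$
where the sum is over partitions of the legs into $p$ blocks. All massless poles on the right cancel, so $\mathcal Z(1,\dots,N)$ has a derivative expansion with nonzero radius of convergence.

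(iii) The resulting actions depend on $B$ and $\mathcal F$ only through $B+\mathcal F$.

(iv) In the Seiberg-Witten limit they equal the noncommutative actions, to all orders in the field. This is the equality that was assumed in Ref. [4].

The result of Ref. [1] is the $N=2$, four-form case of (iv).

## The Boundary State: Choice of Field Variable

We work on a Euclidean D9-brane with constant $g$ and $B$. As in Refs. [1,9], the action is defined by the boundary-state overlap, which is a Gaussian average on the boundary circle $\tau\sim\tau+1$. With $\phi=X+\vartheta\psi$ and $\mathcal D=\partial_\vartheta-i\vartheta\partial_\tau$, the gauge field enters through $e^V$, where
$$V=\int d\tau\,d\vartheta\,A_\mu(\phi)\,\mathcal D\phi^\mu=\int d\tau\left(-iA_\mu\dot X^\mu+\tfrac12F_{\mu\nu}\psi^\mu\psi^\nu\right).\tag{2}$$
We define a symmetric matrix $\gamma$ and an antisymmetric matrix $\theta$ by
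$$H\equiv\frac{2\pi\alpha'}{g+2\pi\alpha'B}=\gamma+\theta .\tag{3}$$
The Seiberg-Witten limit is $\gamma\to0$ at fixed $\theta$.

With $w=e^{2\pi i\tau}$, the propagators of the nonzero modes are
$$\begin{aligned}
D(\tau)&=\langle\tilde X(\tau)\tilde X(0)\rangle=\frac1{2\pi}\sum_{m\ge1}\frac1m\left[H(\epsilon m)\,w^{-m}+H(\epsilon m)^Tw^{m}\right],\\
\Psi(\tau)&=\langle\tilde\psi(\tau)\tilde\psi(0)\rangle=\sum_{r>0}\left[H(\epsilon r)^Tw^{r}-H(\epsilon r)\,w^{-r}\right],\\
H(y)&=\sum_cH_c\,e^{-cy},\qquad\sum_cH_c=H .
\end{aligned}\tag{4}$$
Here $r$ is an integer in the R sector and a half-integer in the NS sector, and $c$ runs over a finite set of positive numbers. The usual regulator is $H(y)=He^{-y}$; the larger class is needed for (iii). We keep all of $F$ in the interaction. This corresponds to the scheme of Ref. [10], written as Eq. (2.17) in Ref. [9].

The zero mode of $X$ is $x$. In the R sector $\psi^\mu$ also has a zero mode $\xi^\mu$, which is identified with $dx^\mu$. Up to constant normalizations,
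$$\begin{aligned}
S_{CS}&=\int C\wedge e^B\wedge J_\epsilon, & J_\epsilon[A]&=\langle e^V\rangle_R,\\
S_{DBI}&=\int\sqrt{\det(g+2\pi\alpha'B)}\;L_\epsilon,\qquad & L_\epsilon[A]&=\langle e^V\rangle_{NS}.
\end{aligned}\tag{5}$$
The symbol $Z_\epsilon$ stands for either $J_\epsilon$ or $L_\epsilon$.

Take $A=\sum_ie_i\,e^{ik_i\cdot x}$, and put $F_{i\mu\nu}=i(k_{i\mu}e_{i\nu}-k_{i\nu}e_{i\mu})$. We write $Z(1,\dots,N)$ for the term of a functional that is linear in each $e_i$, with the plane wave removed. For a set $S$ of legs, $k_S=\sum_{i\in S}k_i$. Functionals compose by a sum over all partitions $P=\{S_1,\dots,S_p\}$:
$$Z[\Phi](1,\dots,N)=\sum_PZ\big(\Phi(S_1),\dots,\Phi(S_p)\big),\tag{6}$$
where the argument $\Phi(S)$ carries momentum $k_S$. The partition into single legs is called $P_0$. For $\epsilon>0$, $Z_\epsilon(1,\dots,N)$ is entire in the $k_i$ and $H_c$. It vanishes for $e_i=k_i$, since that vertex is then a total derivative.

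In the R sector $\Psi=-i\dot D$, so the superfield propagator is $D(\hat\tau_{ij})$, with $\hat\tau_{ij}=\tau_i-\tau_j+i\vartheta_i\vartheta_j$. For $i>1$ substitute $\vartheta_i=\vartheta_1+\vartheta_i'$ and $\tau_i=\tau_1+\tau_i'-i\vartheta_i'\vartheta_1$. All contractions become independent of $\tau_1$ and $\vartheta_1$. The variable $\vartheta_1$ survives only in the zero-mode factor $\exp(i\vartheta_1\sum_ik_i\cdot\xi)$, and its integral gives an exterior derivative. Hence
$$J_\epsilon=1+d\Omega_\epsilon ,\tag{7}$$
where $\Omega_\epsilon$ is the same integral with one vertex fixed at $\tau=\vartheta=0$, averaged over the choice of that vertex.

Let $\mathcal A_\epsilon[A]$ be the one-form part of $\Omega_\epsilon$. Then $\mathcal F_\epsilon=d\mathcal A_\epsilon$ is the two-form part of $J_\epsilon$. The linear term of $\mathcal A_\epsilon$ is $\lambda_ie_i$, where $\lambda_i=\exp(-\frac12k_iD(0)k_i)$ never vanishes. We can therefore solve
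$$Z_\epsilon(1,\dots,N)=\sum_P\mathcal Z_\epsilon\big(\mathcal A_\epsilon(S_1),\dots,\mathcal A_\epsilon(S_p)\big)\tag{8}$$
recursively for $\mathcal Z_\epsilon$, and the solution is again entire. This is the action in the new variable.

It is gauge invariant, by induction on $N$. Put $e_1=k_1$ in (8). The left side vanishes, and the block containing leg 1 has $\mathcal F_\epsilon(S)=0$, so its potential is pure gauge. The terms with $p<N$ then vanish by induction, and so the $P_0$ term vanishes too. We may thus write the arguments of $\mathcal Z_\epsilon$ as field strengths and use any potentials for them.

Finally we define the disk integrals in (1). Let
$$x_{ij}=\frac{k_iHk_j}{2\pi}=t_{ij}+a_{ij},\qquad t_{ij}=\frac{k_i\gamma k_j}{2\pi},\qquad a_{ij}=\frac{k_i\theta k_j}{2\pi}.$$
Contracting the exponentials at $\epsilon=0$, we set
$$Z_0(1,\dots,N)=\int\prod_id\tau_i\prod_{i\ne j}\Big(1-\frac{w_j}{w_i}\Big)^{x_{ij}}\Big\langle\prod_i\Big[\sum_je_i\dot D(\tau_{ij})k_j-ie_i\cdot\dot X(\tau_i)+\tfrac12F_{i\mu\nu}\psi^\mu\psi^\nu(\tau_i)\Big]\Big\rangle,\tag{9}$$
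where
$$\dot D=i\theta-\gamma\cot\pi\tau,\quad\langle\dot X\dot X\rangle=-\frac{\pi\gamma}{\sin^2\pi\tau},\quad\Psi_R=\theta+i\gamma\cot\pi\tau,\quad\Psi_{NS}=\frac{i\gamma}{\sin\pi\tau}.\tag{10}$$
Contractions within one vertex, including the term $j=i$, are kept with the $\gamma$ terms omitted.

The integral converges when all ${\rm Re}\,t_{ij}$ are large, and is defined elsewhere by analytic continuation. To vary the $t_{ij}$ independently, we allow the Gaussian average to have extra flat directions, in which $H(y)=2\pi e^{-y}$. Complex momenta $\kappa_i$ in these directions shift $t_{ij}$ by $\kappa_i\cdot\kappa_j$. The extra directions decouple when no momentum or polarization points along them.

## Removing the Regulator: Colliding Vertices

We now find the behaviour of $Z_\epsilon(1,\dots,N)$ as $\epsilon\to0$. The method is expansion by regions [13], which we justify using Hepp sectors and analytic regularization [14]. For a partition $P$ define
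$$\beta_P=\frac1{2\pi}\sum_{S\in P}k_S\gamma k_S .\tag{11}$$
Call the momenta *resonant* if $\beta_P-\beta_{P'}$ is an integer for two distinct partitions, one of which refines the other.

**The form of the expansion.** After Wick contraction, the integrand is a finite sum of terms. Each is an analytic function times powers of the factors $1-e^{-c\epsilon}w_j/w_i$, with $i=j$ allowed. The exponents are $k_iH_ck_j/2\pi$ up to integers. Consider the Mellin transform
$$M(s)=\int_0^1d\epsilon\;\epsilon^{s-1}\,\omega(\epsilon)\,Z_\epsilon(1,\dots,N),$$
where $\omega$ is smooth, equal to 1 near $\epsilon=0$ and to 0 near $\epsilon=1$.

Divide the integration region according to the cyclic order of the points, and according to which of the $N$ gaps between them is largest. Write the gaps as $(1,y_1,\dots,y_{N-1})/(1+\sum y)$, with $0\le y_l\le1$. Divide once more by ordering the $N$ numbers $y_1,\dots,y_{N-1},\epsilon$. In decreasing order, write them as $\rho_1,\ \rho_1\rho_2,\ \dots,\ \rho_1\cdots\rho_N$.

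In each sector, $1-e^{-c\epsilon}w_j/w_i$ is a monomial in the $\rho$'s times a smooth function with no zero on the closed unit cube. The monomial is the largest of $\epsilon$ and the $y$'s lying between $i$ and $j$. So $M(s)$ is a finite sum of integrals
$$\int_{[0,1]^N}\prod_ld\rho_l\,\rho_l^{\nu_l-1}\times(\text{smooth}).\tag{12}$$
If $\rho_l$ is not a factor of $\epsilon$, then $\nu_l$ is a positive integer. If it is, then $\nu_l=s+\beta_{P_l}+\text{integer}$, where $P_l$ is obtained by closing the gaps that contain the factor $\rho_l$. Within one sector these partitions are distinct and nested.

Integration by parts continues (12) meromorphically, with poles only where some $\nu_l$ is a non-positive integer. For non-resonant momenta the poles in $s$ are therefore simple. Moreover $s^nM(s)$ is the transform of $(-\epsilon\partial_\epsilon)^n(\omega Z_\epsilon)$, which has the same form (12). Hence $M$ decays faster than any power in vertical strips. Shifting the inversion contour to the left gives
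$$Z_\epsilon(1,\dots,N)\sim\sum_P\sum_mZ_{P,m}\,\epsilon^{\beta_P+m},\tag{13}$$
with $m$ running over integers bounded below. The $Z_{P,m}$ are meromorphic in the momenta and regular away from resonances. The expansion is uniform on compact non-resonant sets.

**The coefficients.** To identify $Z_{P,m}$, take ${\rm Re}\,t_{ij}$ very negative inside the blocks of $P$ and very positive between blocks. Any other partition splits a block or joins legs from different blocks. Its exponent then exceeds $\beta_P$ by as much as we please, so any desired number of leading terms in (13) come from $P$ alone.

In this domain those terms can be computed directly. Choose a leg $b$ in each block, and put $\tau_i=\tau_b+\epsilon u_i$ for the other legs of that block. The factors linking different blocks vanish to high order at collisions, so they have many continuous derivatives down to $\epsilon=0$. The factors inside a block, once their overall power of $\epsilon$ is extracted, are bounded by a high negative power of each $1+|u_i|$.

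We may therefore Taylor expand in $\epsilon$ under the integral sign and extend the $u_i$ to the real line. The errors are of as high an order as we wish. Thus $Z_{P,m}$ is given by term-by-term integration in this domain, and by analytic continuation elsewhere.

**The role of supersymmetry.** Naively each block could give a relative factor $1/\epsilon$, and operators other than (2). To see that neither happens, split the propagators inside a block into a singular part and a remainder. The singular part is
$$D_s(\tau)=-\frac1{2\pi}\sum_c\left[H_c\ln(c\epsilon+2\pi i\tau)+H_c^T\ln(c\epsilon-2\pi i\tau)\right],\qquad\Psi_s=-i\dot D_s .\tag{14}$$
It is supersymmetric, and it is *the same in both sectors*. The remainders are analytic near $\tau=\epsilon=0$. Their values there are $D=0$, $\dot D=i\theta$, $\Psi_R=\theta$ and $\Psi_{NS}=0$, which are the self-contractions used in (9).

Perform the singular contractions first, treating $\phi$ as an arbitrary smooth superfield. Introduce Grassmann parameters $\eta_i$, and set $\Lambda_i=ik_i+\eta_ie_i\mathcal D_i$. The vertices of a block $S$ become
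$$\int\prod_{i\in S}d\tau_i\,d\vartheta_i\,d\eta_i\;\exp\Big[\sum_{i\in S}\Lambda_i\cdot\phi(i)+\frac12\sum_{i,j\in S}\Lambda_{i\mu}\Lambda_{j\nu}D_s^{\mu\nu}(\hat\tau_{ij})\Big].\tag{15}$$
With $u_b=\chi_b=0$, substitute
$$\vartheta_i=\vartheta_b+\epsilon^{1/2}\chi_i,\qquad\tau_i=\tau_b+\epsilon u_i-i\epsilon^{1/2}\chi_i\vartheta_b,\qquad\eta_i=\epsilon^{1/2}\eta_i' .\tag{16}$$
The nilpotent shift of $\tau_i$ adds total $u$-derivatives, which integrate to zero in the domain above. The measure gives a factor $\epsilon^{(|S|-1)/2}\epsilon^{-|S|/2}=\epsilon^{-1/2}$.

Now $\hat\tau_{ij}=\epsilon(u_i-u_j+i\chi_i\chi_j)$. The second term of (15) therefore exponentiates to $\epsilon^{k_S\gamma k_S/2\pi}\,\mathcal G_S(u,\chi,\eta')$, where $\mathcal G_S$ is independent of $\epsilon$ and even in $(\chi,\eta')$. Since $\phi(i)=\exp(\epsilon^{1/2}\chi_i\mathcal D+\epsilon u_i\partial_\tau)\,\phi(b)$, the first term exponentiates to
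$$e^{ik_S\cdot\phi(b)}\Big[1+\epsilon^{1/2}\sum_{i\in S}(i\chi_ik_i+\eta_i'e_i)\cdot\mathcal D\phi(b)+\cdots\Big].$$
Here the coefficient of $\epsilon^{n/2}$ has the parity of $n$ in $(\chi,\eta')$. There are $2|S|-1$ of these variables to integrate, so only odd $n$ contributes. Hence (15) equals
$$\epsilon^{k_S\gamma k_S/2\pi}\int d\tau_b\,d\vartheta_b\left[E_S\cdot\mathcal D\phi\;e^{ik_S\cdot\phi}+O(\epsilon)\right],\tag{17}$$
with
$$E_S=\int du\,d\chi\,d\eta'\;\mathcal G_S\sum_{i\in S}(i\chi_ik_i+\eta'_ie_i).$$

The leading term of (17) is again a gauge-field vertex. The contractions still to be done expand in non-negative powers of $\epsilon$, and at leading order they are those of (9). So $Z_{P,m}=0$ for $m<0$, and $Z_{P,0}=Z_0(E_{S_1},\dots,E_{S_p})$.

Define $\Phi_\epsilon(S)=\epsilon^{k_S\gamma k_S/2\pi}E_S$. For non-resonant momenta with all $|\beta_P|<\frac14$, we have shown that
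$$Z_\epsilon(1,\dots,N)=Z_0[\Phi_\epsilon](1,\dots,N)+O(\epsilon^{1/2}).\tag{18}$$
The same map $\Phi_\epsilon$ serves for every form degree of $J$ and for $L$.

For a single leg, $E_i$ is $e_i$ times a nowhere vanishing entire function. Up to these factors $Z_0$ is the coefficient $Z_{P_0,0}$. It is therefore regular away from resonances, and it inherits from $Z_\epsilon$ both gauge invariance and the property $dJ_0=0$.

## Derivative Corrections: All Orders in $F$

Eq. (18) does not yet give a derivative expansion, because zero momentum is resonant. The maximum principle will let us reach that point.

Define $\mathcal Z_0$ by $Z_0=\mathcal Z_0[\mathcal F_0]$. Written out, this is the recursion (1). It is gauge invariant by the argument following (8), and meromorphic in the momenta.

Fix $N$, fix $\delta<1/(4N^2)$, and let the $H_c$ range over a compact set. Give every leg the same momentum $z$ along one extra direction, so that $k_i=(p_i,z)$. Then
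$$\beta_P=z^2\sum_{S\in P}|S|^2+O(p^2).$$
Merging blocks raises $\sum|S|^2$ by at least 2. We can thus choose first $z_0$ and then $p_0$ so small that on the compact set
$$\Sigma=\{\,|z|=z_0,\ |p_i|\le p_0\,\}$$
all $|\beta_P|<\delta$ and there is no resonance. The same holds for any amplitude whose legs carry the momenta $k_S$ of disjoint blocks.

The estimates below apply to all these amplitudes. They are uniform on $\Sigma$ for bounded polarizations, which may have extra components. On $\Sigma$ a closed two-form $f$ of momentum $k_S$ has the potential $f_{\bullet\mu}/(i|S|z)$, where $\bullet$ is the extra direction. Bounds on field strengths are therefore also bounds on potentials.

Apply (18) to an amplitude with $n\le N$ legs, and substitute $Z_0[\Phi_\epsilon]=\mathcal Z_0[\mathcal F_0[\Phi_\epsilon]]$. The two-form part of (18) gives $\mathcal F_0[\Phi_\epsilon](S)=\mathcal F_\epsilon(S)+O(\epsilon^{1/2})$, and shows that $\mathcal F_\epsilon(S)=O(\epsilon^{-\delta})$. So $\Phi_\epsilon$ drops out:
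$$Z_\epsilon(1,\dots,n)=\sum_P\mathcal Z_0\big(\mathcal F_\epsilon(S_1),\dots,\mathcal F_\epsilon(S_p)\big)+O(\epsilon^{1/2-N\delta}).$$
Subtracting this from (8),
$$\sum_P(\mathcal Z_\epsilon-\mathcal Z_0)\big(\mathcal F_\epsilon(S_1),\dots,\mathcal F_\epsilon(S_p)\big)=O(\epsilon^{1/2-N\delta}).$$
The $P_0$ term is $\lambda_1\cdots\lambda_n\,(\mathcal Z_\epsilon-\mathcal Z_0)(1,\dots,n)$, where $\lambda_i^{-1}=O(\epsilon^{-\delta})$. All other terms have fewer arguments. Induction on $n$ loses at most a factor $\epsilon^{-2N\delta}$ at each step, so
$$\mathcal Z_\epsilon-\mathcal Z_0=O\big(\epsilon^{1/2-2N^2\delta}\big)\to0\qquad\text{uniformly on }\Sigma .\tag{19}$$

But $\mathcal Z_\epsilon$ is entire in $z$. By the maximum principle, $|\mathcal Z_\epsilon-\mathcal Z_{\epsilon'}|$ on the disk $|z|\le z_0$ is bounded by its maximum on the circle. Hence $\mathcal Z_\epsilon$ converges uniformly on the whole disk, to a function $\mathcal Z$ holomorphic in $z$, the $p_i$ and the $H_c$.

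The limit agrees with $\mathcal Z_0$ on the circle. So the poles of $\mathcal Z_0$ cancel, and $\mathcal Z$ depends on the regulator only through $H$. At $z=0$ the extra direction decouples, and the ten-dimensional answer is
$$\lim_{\epsilon\to0}\mathcal Z_\epsilon(1,\dots,N)=\oint_{|z|=z_0}\frac{dz}{2\pi iz}\,\mathcal Z_0(1,\dots,N).\tag{20}$$
When the $p_i$ are themselves non-resonant, one can simply set $z=0$ in (1). This proves (i) and (ii).

Each Taylor coefficient of (20) is a gauge-invariant polynomial in the momenta and polarizations, and so a polynomial in $\mathcal F$ and its derivatives. It is also a polynomial in $H$, whose degree is fixed by counting indices.

To prove (iii), add a constant $\delta B$ to $F$. This adds to $V$ a term quadratic in the nonzero modes and, in the R sector, the two-form $\delta B$. To first order, the quadratic term changes the propagators by
$$\delta H(y)=-H(y)\,\delta B\,H(y).$$
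This is again a regulator of the class (4), now for the background $B+\delta B$.

The quadratic term also changes the normalization by ${\rm tr}\,\delta B\,[\sum_rH(\epsilon r)-\sum_mH(\epsilon m)]$. This vanishes in the R sector. In the NS sector it tends to $\frac12{\rm tr}(H\delta B)$, the variation of $\ln\sqrt{\det(g+2\pi\alpha'B)}$.

In particular, the new $\mathcal F_\epsilon$ is $\delta B$ plus the $\mathcal F_\epsilon$ of the shifted background. Uniform convergence of holomorphic functions implies convergence of their derivatives, so we may let $\epsilon\to0$ in these relations. Write $\mathcal J$ and $\mathcal L$ for the two cases of $\mathcal Z$. Since the limit does not depend on the regulator, we find that
$$e^B\wedge\mathcal J[\mathcal F]\qquad\text{and}\qquad\sqrt{\det(g+2\pi\alpha'B)}\;\mathcal L[\mathcal F]$$
are invariant under $B\to B+\delta B$, $\mathcal F\to\mathcal F-\delta B$. This is (iii). It follows that the terms with $n$ derivatives, to all orders in $\mathcal F$, are fixed by (1) with $N\le n$.

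## Chern-Simons Corrections: RR 6-form at Order $F^3$

Let $\langle\!\langle\,\cdot\,\rangle\!\rangle_N$ denote integration over $N$ points with the weight $\prod_{i\ne j}(1-w_j/w_i)^{x_{ij}}$, and put $K_N=\langle\!\langle1\rangle\!\rangle_N$. With $p$ arguments, $\mathcal J$ has form degree at most $2p$. So the $2n$-form at order $n$ needs no subtraction:
$$\mathcal J^{(2n)}(1,\dots,n)=K_n\,F_1\wedge\dots\wedge F_n .\tag{21}$$
This is the result of Ref. [8]. At $\gamma=0$ the kernel $K_n$ is that of $*_n$.

The next order is new. In form degree $2N-2$, Eq. (9) contains either one fermion contraction or one bosonic vertex, and the self-contractions cancel between the two. For a matrix $U$ define the two-form
$$T_{ij}[U]=(F_iUF_j)_{\mu\nu}\,\xi^\mu\xi^\nu+i(e_iUk_j)\,F_j-i(k_iUe_j)\,F_i .$$
Then
$$J_0^{(2N-2)}(1,\dots,N)=\sum_{i<j}T_{ij}\big[\langle\!\langle\Psi_R(\tau_{ij})\rangle\!\rangle_N\big]\wedge\prod_{l\ne i,j}F_l .$$
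In (1) only partitions with one pair and otherwise single legs contribute, so
$$\begin{aligned}
\mathcal J^{(2n)}(1,\dots,n+1)&=\sum_{i<j}T_{ij}[U_{ij}]\wedge\prod_{l\ne i,j}F_l,\\
U_{ij}&=\langle\!\langle\Psi_R(\tau_{ij})\rangle\!\rangle_{n+1}-K_n(k_i+k_j,\dots)\,\langle\!\langle\Psi_R(\tau_{ij})\rangle\!\rangle_2 .
\end{aligned}\tag{22}$$

For the coupling to $C^{(6)}$ the integrals can be done by Fourier series. We have
$$\Big(1-\frac{w_j}{w_i}\Big)^{x_{ij}}\Big(1-\frac{w_i}{w_j}\Big)^{x_{ji}}=\sum_{m\in\mathbb Z}f^{ij}_m\Big(\frac{w_j}{w_i}\Big)^m,\qquad f_m^{ij}=\frac{(-1)^m\,\Gamma(1+2t_{ij})}{\Gamma(1+x_{ij}-m)\,\Gamma(1+x_{ji}+m)} .\tag{23}$$
Thus $K_2=f^{12}_0$, as in Refs. [6,7], and
$$K_3=\sum_mf_m^{12}f_m^{23}f_m^{31},\qquad K_2(k_1+k_2,k_3)=\sum_mf_m^{23}f_m^{31}.$$
(At second order $K_3=1+\zeta(2)\sum_{i<j}x_{ij}x_{ji}$. The finite combination of gamma functions proposed for $K_3$ in Ref. [8] has cross terms such as $t_{12}t_{23}$, so it differs from the integral.)

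Differentiating (23) in $\tau_{12}$ shows that inserting $i\cot\pi\tau_{12}$ multiplies $f_m^{12}$ by $(m-a_{12})/t_{12}$. The cubic coupling is therefore, to all orders in derivatives,
$$\mathcal J^{(4)}(1,2,3)=T_{12}[U_{12}]\wedge F_3+\text{cyclic},$$
$$U_{12}=\sum_{m\ne0}f_m^{23}f_m^{31}\left[\big(f_m^{12}-f_0^{12}\big)\,\theta+\frac{(m-a_{12})f_m^{12}+a_{12}f_0^{12}}{t_{12}}\;\gamma\right].\tag{24}$$
At $t_{12}=0$ the reflection formula gives $(m-a_{12})f^{12}_m=-\sin(\pi a_{12})/\pi$ for every $m$. The pole thus cancels term by term, as (ii) requires. Since $f^{ij}_m=O(|m|^{-1-2{\rm Re}\,t_{ij}})$, the series converges for small momenta.

We can test (24) against Ref. [9]. At lowest order $f^{ij}_m$ is $-x_{ij}/m$ for $m>0$ and $-x_{ji}/|m|$ for $m<0$. The bracket in (24) tends to $-H$ and $H^T$ in these two cases. So
$$U_{12}\simeq\zeta(2)\left(H^Tx_{32}x_{13}-Hx_{23}x_{31}\right).$$
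Using $T_{ij}[H^T]=-T_{ji}[H]$, the explicit polarizations combine into field strengths:
$$\mathcal J^{(4)}(1,2,3)\simeq-\zeta(2)\sum_{(ijl)}x_{jl}\Big[x_{li}\,(F_iHF_j)_{\mu\nu}\xi^\mu\xi^\nu+\frac{k_lHF_iHk_j}{2\pi}\,F_j\Big]\wedge F_l ,$$
where the sum is over the six permutations. This is exactly the cubic part of Wyllard's four-derivative term, Eq. (3.2) of Ref. [9]. In our notation that term is
$$\frac1{48}\,{\rm tr}(H\mathsf S\wedge H\mathsf S),\qquad\mathsf S_{\rho\sigma}=\partial_\rho\partial_\sigma F-(\partial_\rho F\,H\,\partial_\sigma F)_{\mu\nu}\,\xi^\mu\xi^\nu,$$
with $H$ evaluated at $B+F$.

## DBI Corrections: Order $F^2$

A second test is that a subtraction computed in the R sector must cancel the poles of the NS sector. At linear order, $\mathcal L(1)=ie_1\theta k_1=\frac12{\rm tr}(HF_1)$.

At quadratic order write $t=t_{12}$, $a=a_{12}$, and
$$v_i=e_i\theta(k_1+k_2),\qquad q_1=e_1\gamma k_2,\qquad q_2=e_2\gamma k_1 .$$
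The average in (9) is
$$q_1q_2-v_1v_2+(v_1q_2-v_2q_1)\,i\cot\pi\tau+\frac{\pi(1-2t)\,e_1\gamma e_2}{\sin^2\pi\tau}.$$
From (23),
$$\langle\!\langle i\cot\pi\tau\rangle\!\rangle_2=-\frac at\,K_2,\qquad\langle\!\langle\sin^{-2}\pi\tau\rangle\!\rangle_2=\frac{2(t^2-a^2)}{t(2t-1)}\,K_2 .$$
Hence
$$L_0(1,2)=K_2\Big[q_1q_2-v_1v_2-\frac at(v_1q_2-v_2q_1)-2\pi\,\frac{t^2-a^2}{t}\,e_1\gamma e_2\Big].$$

According to (1) we must subtract $\frac12{\rm tr}\big(\theta\mathcal F_0(1,2)\big)$, where $\mathcal F_0(1,2)=K_2\,T_{12}[\theta-\gamma a/t]$. For any $U$,
$$-\tfrac12{\rm tr}\big(\theta\,T_{12}[U]\big)=(e_1Uk_2)v_2-(k_1Ue_2)v_1+2\pi a\,e_1Ue_2+(k_1Uk_2)\,e_1\theta e_2 .$$
The poles cancel, and the remaining terms assemble into
$$\mathcal L(1,2)=K_2\left[\tfrac14{\rm tr}(HF_1)\,{\rm tr}(HF_2)-\tfrac12{\rm tr}(HF_1HF_2)\right].\tag{25}$$
This is the quadratic Born-Infeld term, with the ordinary product replaced by the kernel $K_2$. The expansion $K_2=1+\zeta(2)x_{12}x_{21}+\cdots$ reproduces the quadratic part of Eq. (4.1) of Ref. [9].

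## The Seiberg-Witten Limit

Since $\mathcal Z$ is holomorphic in $H$, the limit is obtained by setting $\gamma=0$ in the ten physical directions. Let $\hat A$ be a gauge field polarized in these directions, and give each leg a small real extra momentum $z$. We have shown that
$$Z_0[\hat A]=\mathcal Z\big[\mathcal F_0[\hat A]\big],\tag{26}$$
with $\mathcal Z$ regular at $z=0$. It remains to take $z\to0$ in $Z_0$.

In superspace the extra direction contributes
$$\prod_{i<j}|2\sin\pi\tau_{ij}|^{2z^2}\left(1+z^2\,\vartheta_i\vartheta_j\,\Psi^{\bullet\bullet}(\tau_{ij})\right),$$
and in the R sector a zero-mode factor $1+O(z)$. In both sectors $\Psi^{\bullet\bullet}\simeq2i/\tau$ at short distance. All other factors in the integrand are bounded, and have one-sided limits at collisions.

Each $\vartheta_i$ occurs at most once, so the singular factors belong to disjoint pairs. For each such pair use $|\tau_{ij}|^{2z^2}$ as the integration variable. Dominated convergence then shows that $2z^2|\tau|^{2z^2}/\tau$ acts, as $z\to0$, by evaluation at $\tau=0^+$ minus evaluation at $\tau=0^-$.

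In the physical directions $D(\tau)=i\theta(\tau-\frac12{\rm sgn}\,\tau)$. Put $k=-\sum_ik_i$ and $\ell=\theta k$. For $0<\tau_1<\dots<\tau_N<1$, the product of powers in (9) is
$$\exp\Big(-\frac i2\sum_{i<j}k_i\theta k_j\Big)\prod_ie^{i\tau_ik_i\cdot\ell}.$$
This is the ordered Moyal product of fields placed at $x+\tau_i\ell$. The bosonic part of each vertex is $\sum_jie_i\theta k_j=-ie_i\cdot\ell$. As in the point-split calculations of Refs. [6,15], these vertices build the straight Wilson line
$$W=P_*\exp\Big(-i\int_0^1d\tau\,\ell\cdot\hat A(x+\tau\ell)\Big).$$

A colliding pair contributes $i$ times the difference of its two orderings, namely $-i[\hat A_{i\mu},\hat A_{j\nu}]_*\psi^\mu\psi^\nu$. This completes $d\hat A$ to the noncommutative field strength $\hat F$.

Finally, $\Psi_R=\theta$ is constant, self-contractions included, while $\Psi_{NS}=0$. The fermionic average is thus trivial in the NS sector. In the R sector it is a Gaussian integral over one constant fermion:
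$$\Big\langle\exp\tfrac12\hat F_{\mu\nu}(\xi+\tilde\psi)^\mu(\xi+\tilde\psi)^\nu\Big\rangle=\sqrt{\det(1-\theta\hat F)}\;\exp\Big(\hat F\frac1{1-\theta\hat F}\Big),$$
where the last exponent is read as a two-form.

Let $L_*$ denote smearing of each $\hat F$ along the line, with path ordering. In momentum space, the limit of (26) is
$$\begin{aligned}
\mathcal J[\mathcal F](k)&=\int d^{10}x\;L_*\Big[\sqrt{\det(1-\theta\hat F)}\;\exp\Big(\hat F\frac1{1-\theta\hat F}\Big)\,W\Big]*e^{ik\cdot x},\\
\mathcal L[\mathcal F](k)&=\int d^{10}x\;W*e^{ik\cdot x}.
\end{aligned}\tag{27}$$
The two-form part of the first line expresses $\mathcal F$ in terms of $\hat A$. It is the exact Seiberg-Witten map conjectured in Ref. [16] and established in Refs. [17]. The right-hand sides are the noncommutative RR and dilaton couplings, Eqs. (2.11) and (2.10) of Ref. [4], in the Seiberg-Witten limit. The left-hand sides come from the regulated commutative boundary state. This proves (iv), for all form degrees and all orders in the field.

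## Conclusions

The corrections asked for in Ref. [1] are given by (1), with the integrals (9) as input. Two facts make this work. Supersymmetry turns every cluster of colliding vertices into another gauge-field vertex. Using the $C^{(8)}$ current as the field variable then removes all such clusters at once, from the Chern-Simons and DBI actions alike.

The result concerns one brane at disk level, with constant $g$ and $B$ and with the action defined by the boundary state. It holds order by order in the field. We have not shown that the sum over $N$ converges, and our bound on the radius of the derivative expansion depends on $N$. Beyond the cases evaluated here, the coefficients remain explicit integrals.

The extension to several branes needs a new idea. The $C^{(8)}$ coupling involves a trace, so it cannot serve to define a nonabelian field variable.

## References

[1] S. Mukhi, "Star Products from Commutative String Theory", hep-th/0108072.

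[2] M. Garousi, "Noncommutative World Volume Interactions on D-branes and Dirac-Born-Infeld Action", hep-th/9909214.

[3] N. Seiberg and E. Witten, "String Theory and Noncommutative Geometry", hep-th/9908142.

[4] S.R. Das, S. Mukhi and N.V. Suryanarayana, "Derivative Corrections from Noncommutativity", hep-th/0106024.

[5] P. Grange, "Derivative Corrections from Boundary State Computations", hep-th/0207211.

[6] H. Liu and J. Michelson, "$*$-Trek III: The Search for Ramond-Ramond Couplings", hep-th/0107172.

[7] S. Mukhi and N.V. Suryanarayana, "Open-String Actions and Noncommutativity Beyond the Large-B Limit", hep-th/0208203.

[8] P. Grange, "Modified Star-Products Beyond the Large-B Limit", hep-th/0304059.

[9] N. Wyllard, "Derivative Corrections to D-brane Actions with Constant Background Fields", hep-th/0008125.

[10] O.D. Andreev and A.A. Tseytlin, Nucl. Phys. **B311**, 205 (1988).

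[11] K. Hashimoto, "Generalized Supersymmetric Boundary State", hep-th/9909095.

[12] V. Jejjala, "The non-Abelian D-brane Effective Action from the Drinfeld Associator", arXiv:2612.39767.

[13] M. Beneke and V.A. Smirnov, "Asymptotic Expansion of Feynman Integrals near Threshold", hep-ph/9711391; A. Poldaru, "Expansion by Regions Derivation from the Mellin Transform", arXiv:2607.26291.

[14] K. Hepp, Commun. Math. Phys. **2**, 301 (1966); E.R. Speer, J. Math. Phys. **9**, 1404 (1968).

[15] Y. Okawa and H. Ooguri, "How Noncommutative Gauge Theories Couple to Gravity", hep-th/0012218.

[16] H. Liu, "$*$-Trek II: $*_n$ Operations, Open Wilson Lines and the Seiberg-Witten Map", hep-th/0011125.

[17] Y. Okawa and H. Ooguri, "An Exact Solution to Seiberg-Witten Equation of Noncommutative Gauge Theory", hep-th/0104036; S. Mukhi and N.V. Suryanarayana, "Gauge-Invariant Couplings of Noncommutative Branes to Ramond-Ramond Backgrounds", hep-th/0104045; H. Liu and J. Michelson, "Ramond-Ramond Couplings of Noncommutative D-branes", hep-th/0104139.
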